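\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bk}{\mathbf k}
\newcommand{\kt}{\bk[[t]]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cadre}[1]{\begin{center}\fbox{\parbox{.88\textwidth}{\centering #1}}\end{center}}
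\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Divisors on the integral closure of a Noetherian domain\\
(the constructive content of the Mori--Nagata theorem)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the constructive status of the Mori--Nagata theorem. The assertion that the integral closure of every coherent, strongly discrete Noetherian domain has a theory of divisors, in the sense of Coquand and Lombardi, is equivalent to the limited principle of omniscience. This remains true for two-dimensional rings with computable primary decomposition. There is even a single computable Noetherian domain for which deciding coprimality in the integral closure solves the halting problem. On the positive side, an algorithm that uses no factorization computes the divisors whenever the domain is universally catenary, and for fully Lasker--Noether domains the chain-condition form of the theorem holds constructively, with an explicit bound.

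\bigskip\centerline{\bf Résumé}\smallskip
Le théorème de Mori--Nagata, compris comme l'existence d'une théorie des diviseurs, équivaut au petit principe d'omniscience, dès la dimension deux. Nous en donnons un contre-exemple récursif, ainsi que deux formes affaiblies valides constructivement.
\end{abstract}

\subsection*{Introduction}

This article settles the status of the Mori--Nagata theorem in Bishop's constructive mathematics.

The theorem says that the integral closure of a Noetherian domain is a Krull ring \cite[33.10]{Na}. It is a principal reason for studying Krull rings. The integral closure need not be finite over the original ring, nor even Noetherian, and yet it always has divisors.

Coquand and Lombardi \cite{CL} built a constructive theory of divisors in which nothing has to be factored into irreducibles. A divisor is given by a finite list of elements, and the one operation to be supplied is the computation of its opposite. The domains where this can be done are their \emph{anneaux à diviseurs}, here called \emph{rings with divisors}. They prove that a coherent integrally closed domain has divisors, that the property passes to polynomial rings and to integral closures in field extensions, and that the normalization of a domain of finite type over a field is a Krull ring \cite[Theorems 1.18, 3.7, 3.12, 4.4]{CL}. Each of these results starts from a ring already known to be integrally closed; for the last one it is the polynomial ring of a Noether normalization. The integral closure of a general Noetherian domain is not treated.

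Coherence cannot replace the Noetherian hypothesis, even classically. Tran, Vo and Nguyen \cite{TVN} recently constructed a one-dimensional coherent domain whose integral closure is not Prüfer, and so has no theory of divisors \cite[Theorem 1.19]{CL}.

\medskip
Does the theory of divisors reach the integral closure of every Noetherian domain in which one can compute? It does not, and the obstruction can be measured exactly. Call a ring \emph{effectively Noetherian} if it is coherent, Noetherian and strongly discrete. Recall that the limited principle of omniscience (LPO) asserts that every binary sequence either vanishes identically or has a term equal to $1$.

\begin{maintheorem}\label{A}
The following are equivalent.
\begin{enumerate}
\item LPO.
\item The integral closure of every effectively Noetherian domain is a ring with divisors.
\item The integral closure of every fully Lasker--Noether domain is a Krull ring.
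\item The integral closure of every fully Lasker--Noether domain of Krull dimension $\leq2$ is a ring with divisors.
\end{enumerate}
\end{maintheorem}

So the Mori--Nagata theorem has no constructive proof, even if primary decomposition is available as input. The failure already occurs inside one ring.

\begin{maintheorem}\label{B}
There is a computable Noetherian domain $A$ of dimension $2$ with the following properties. Ideal membership, syzygies and primary decomposition are computable in $A$, and its integral closure $A'$ is a decidable subring of the fraction field. There is a computable sequence of pairs $(\pi_e,\xi_e)$ in $A$ such that $\dv(\pi_e)\wedge\dv(\xi_e)=0$ in $\Div A'$ if, and only if, the $e$-th Turing machine never halts.
\end{maintheorem}

A large part of the theorem survives without LPO.

\begin{maintheorem}\label{C}
Let $A$ be an effectively Noetherian domain with integral closure $A'$.
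\begin{enumerate}
\item $A'$ is completely integrally closed. An explicit overring $A^\sharp\supseteq A'$ is always a ring with divisors. We have $A^\sharp=A'$ if, and only if, ideals of height $\geq2$ keep height $\geq2$ in the finite overrings of $A$.
\item Suppose that $A$ is fully Lasker--Noether. Then $A^\sharp$ is a Krull ring. A strict divisorial chain in $A'$ above a nonzero $a\in A$ is no longer than a prime filtration of $A/aA$.
\end{enumerate}
\end{maintheorem}

In classical mathematics the height condition in item~1 holds for all universally catenary domains, in particular for all excellent ones. Complete integral closure together with the chain condition in item~2 is classically equivalent to being a Krull ring. Two standard definitions of Krull rings are thus separated by the Mori--Nagata theorem: one form is constructive and the other is equivalent to LPO.

\medskip
The article is arranged as follows.

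\smallskip
Section~\ref{s1} uses no factorization. It proves the forms of the principal ideal theorem and of the Krull--Akizuki theorem that we need, and then Theorem~\ref{C}.1 (Theorems~\ref{cic} and~\ref{basic}).

\smallskip
Section~\ref{s2} proves Theorem~\ref{C}.2 and shows that a single test decides whether $A'$ has divisors (Theorems~\ref{chain} and~\ref{criterion}). LPO supplies this test (Theorem~\ref{lpo}).

\smallskip
Section~\ref{s3} constructs a family of rings interpolating between two classical examples, one of Nagata and one of Ferrand and Raynaud. It completes the proofs of Theorems~\ref{A} and~\ref{B}.

\medskip
A word on terminology. We follow \cite{MRR,LQ} and use dependent choice. Rings are commutative and domains are nontrivial. A ring is \emph{Noetherian} if every ascending sequence of finitely generated ideals has two equal consecutive terms. It is \emph{strongly discrete} if membership in finitely generated ideals is decidable. An effectively Noetherian ring is \emph{Lasker--Noether} if the radical of each finitely generated ideal is a finite intersection of finitely generated primes. It is \emph{fully Lasker--Noether} if, moreover, polynomials can be factored over every finite extension of the residue field of each such prime. Rings with divisors are classically the Prüfer $v$-multiplication domains. As in \cite[Definition 4.1]{CL}, a \emph{Krull ring} is a ring with divisors whose divisor group is discrete and has bounded decomposition: for each $\delta\geq0$ there is an $n$ such that any decomposition of $\delta$ into $n$ terms $\geq0$ has a zero term.

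\section{Divisors without factorization}\label{s1}

\cadre{In Sections \ref{s1} and \ref{s2}, $A$ is an effectively Noetherian domain with fraction field $K$.\\ Its integral closure in $K$ is $A'$, and $A^*=A\setminus\{0\}$.}

\subsection*{Computing in a Noetherian domain}

Finitely presented $A$-algebras are effectively Noetherian \cite[VIII.1.5]{MRR}, and so are their localizations at detachable primes. Finitely presented modules are coherent, Noetherian and strongly discrete \cite[III.2]{MRR}. For finitely generated ideals $I$ and $J$, the sequence $(I:J^n)$ is constant from its first repetition onwards. Hence $(I:J^\infty)$ is finitely generated and $\sqrt I$ is detachable.

For $z=b/a\in K$, the kernel of $A[X]\to A[z]$ is $(\langle aX-b\rangle:a^\infty)$. Consequently every finitely generated $A$-subalgebra of $K$ is effectively Noetherian. We write $\rc(z)$ for the ideal of $A$ generated by the coefficients of the polynomials in this kernel. It is finitely generated and contains $a$ and $b$.

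A nonzero $h\in K$ lies in $A'$ exactly when $1/h$ is a unit of $A[1/h]$, so $A'$ is detachable in $K$. A \emph{finite overring} of $A$ is a finitely generated $A$-subalgebra of $A'$. We often use the following remark: if $s,g$ belong to a domain $C$ and $s/g$ is integral over $C$, then $s\in\sqrt{gC}$.

\smallskip
Let $D$ be a domain with fraction field $K$. Lists are finite and nonempty, and $FG$ is the list of products of a term of $F$ by a term of $G$. A list $J$ in $D^*$ has \emph{depth $\geq2$} if $f\in K$ and $fJ\subseteq D$ imply $f\in D$. The domain $D$ is a \emph{ring with divisors} if, for each list $F$ in $D^*$, there is a list $G$ in $K^*$ such that $FG$ lies in $D$ and has depth $\geq2$. This is \cite[Definition 1.3]{CL} after clearing denominators, and it is enough to treat lists $F$ with two terms \cite[Lemma 1.6]{CL}.

In that case $D$ has a lattice-ordered group $\Div D$. Its elements $\geq0$ are the divisors $\dv F=\bigwedge_{x\in F}\dv x$, and $\dv F=0$ means that $F$ has depth $\geq2$. The group is discrete when $D$ is detachable in $K$ \cite[Theorem 1.5, Lemma 1.12]{CL}.

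\begin{definition}
We say that $D$ has a \emph{depth test} if, for every list $J$ in $D^*$, either $J$ has depth $\geq2$ or we can find $f\in K\setminus D$ with $fJ\subseteq D$.
\end{definition}

\begin{fact}\label{witness}
Let $D$ be a ring with divisors, detachable in $K$. Then $D$ has a depth test. If $F\subseteq F_1$ are lists with $\dv F\neq\dv F_1$, we can find $f\in K$ with $fF\subseteq D$ and $fF_1\not\subseteq D$.
\end{fact}

\begin{proof}
Take $G$ with $FG\subseteq D$ of depth $\geq2$. If $G\subseteq D$, then $F$ has depth $\geq2$. Otherwise a term of $G$ outside $D$ answers the test for $F$. If $GF_1\subseteq D$, then $\dv F_1\geq-\dv G=\dv F$, which forces equality. So some $f\in G$ satisfies $fF_1\not\subseteq D$.
\end{proof}

\subsection*{Localization at a minimal prime}

We cannot in general find a finitely generated minimal prime over a given element. In a countable ring we can find a detachable one, and this will be enough.

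\begin{lemma}\label{countable}
Every finite subset of $A$ lies in a countable effectively Noetherian subring $A_0$ such that $A$ is flat over $A_0$ and $IA\cap A_0=I$ for each finitely generated ideal $I$ of $A_0$.
\end{lemma}

\begin{proof}
Start with the subring generated by the subset. For each linear system with coefficients in the current subring, adjoin the coordinates of finitely many generators of the homogeneous solutions over $A$. Adjoin also the coordinates of one solution, if the system has a solution in $A$. Iterate, and let $A_0$ be the union.

A linear system over $A_0$ that is solvable in $A$ is then solvable in $A_0$. The chosen homogeneous solutions generate all solutions over $A$, and therefore over $A_0$. This gives flatness, coherence and $IA\cap A_0=I$. The last equality transfers strong discreteness and the Noetherian property.
\end{proof}

\begin{lemma}\label{local}
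Suppose that $A$ is countable. Let $g\in A^*$ and $s\notin\sqrt{gA}$. There is a detachable prime $\fp$, containing $g$ but not $s$, with the following properties.
\begin{enumerate}
\item In $A_\fp$, each nonzero element divides a power of each element of $\fp$.
\item For every $z\in K$, we have $\rc(z)\not\subseteq\fp$.
\end{enumerate}
\end{lemma}

\begin{proof}
Enumerate $A$ as $x_1,x_2,\dots$ and put $s_0=s$. Put $s_n=s_{n-1}x_n$ if this product is outside $\sqrt{gA}$, and $s_n=s_{n-1}$ otherwise. Let $\fp=\bigcup_n(\sqrt{gA}:s_n)$. No divisor of a power of an $s_n$ is in $\fp$, and each $x_n$ either is in $\fp$ or divides $s_n$. So $\fp$ is a detachable prime containing $g$ but not $s$. The local ring $R=A_\fp$ has maximal ideal $\fm=\sqrt{gR}$.

All chains below consist of finitely generated submodules. Suppose that a module has a filtration with $\ell$ steps and a strict chain of length $n$. Then some quotient of the filtration has a strict chain of length $\geq n/\ell$, because two nested submodules that induce the same submodule in every quotient are equal.

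\smallskip\noindent
\emph{Claim: it is impossible that $R/gR$ has strict chains of every finite length.}
Suppose that it has. Let $\fa\ni g$ be a proper finitely generated ideal. A power of $\fa$ lies in $gR$, so $R/gR$ has a finite filtration with cyclic quotients $R/\fa_j$, where $\fa_j\supseteq\fa$. A long enough strict chain induces a strict chain of length $2$ in some $R/\fa_j$. Its middle term gives a proper finitely generated ideal strictly containing $\fa$. Iterating from $\fa=gR$ contradicts the Noetherian property.

\smallskip\noindent
\emph{1.} Let $d\in R^*$ and $\fd_j=(d^jR:g^\infty)$. It suffices to prove the decidable statement $\fd_1=R$. Suppose that $\fd_j+gR=\fd_{j+1}+gR$. Since $g$ is regular modulo $\fd_j$, we get $\fd_j=\fd_{j+1}+g\fd_j$. Nakayama's lemma gives $\fd_j=\fd_{j+1}$. Then $g^kd^j\in d^{j+1}R$ for some $k$, so $\fd_1=R$. Thus, if $\fd_1\neq R$, the ideals $\fd_j+gR$ decrease strictly, against the claim.

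\smallskip\noindent
\emph{2.} Suppose that $\rc(z)\subseteq\fp$, with $z=b/a$. Put $I=aR+bR\subseteq\fm$. Every homogeneous relation between $a$ and $b$ over $R$ has its coefficients in $\fm$. So adding the monomials of degree $j$ to $I^{j+1}$ one at a time gives a strict chain of length $j+1$. Hence $R/I^n$ has a strict chain of length $n(n+1)/2$.

By item 1, $g^m\in I$ for some $m\geq1$. Thus $R/I^n$ is a quotient of $R/g^{mn}R$, which is filtered by $mn$ copies of $R/gR$. So $R/gR$ has a strict chain of length $\geq(n+1)/2m$ for every $n$, against the claim.
\end{proof}

\subsection*{Heights}

\begin{definition}
A nonzero finitely generated ideal $J$ has \emph{height $\geq2$} if, for all $g\in A^*$ and $s\in A$, the inclusion $sJ\subseteq\sqrt{gA}$ implies $s\in\sqrt{gA}$.
\end{definition}

Classically this is the usual notion. A product of two ideals of height $\geq2$ has height $\geq2$, as does any finitely generated ideal containing one of them.

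\begin{proposition}\label{heights}~
\begin{enumerate}
\item \emph{(Principal ideal theorem)} Let $g,d\in A^*$, with $g$ not a unit. There are $s\notin\sqrt{gA}$ and $m\geq1$ such that $sg^m\in dA$.
\item \emph{(Krull--Akizuki in codimension one)} For every $z\in K$, the ideal $\rc(z)$ has height $\geq2$.
\item Let $a\in J$ be nonzero. Then $J$ has height $\geq2$ if, and only if, $(aA:J^\infty)\subseteq\sqrt{aA}$. In particular this property is decidable.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case take $A_0$ as in Lemma~\ref{countable}, containing the finitely many elements in question. Note that $\sqrt{gA}\cap A_0=\sqrt{gA_0}$.

\emph{1.} Apply Lemma~\ref{local}.1 in $A_0$ to $g$ and $1$, and clear denominators.

\emph{2.} Suppose that $s\,\rc(z)\subseteq\sqrt{gA}$ and $s\notin\sqrt{gA}$. The prime of $A_0$ given by Lemma~\ref{local} contains the coefficients of every polynomial over $A_0$ that vanishes at $z$. This contradicts Lemma~\ref{local}.2.

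\emph{3.} The condition is necessary because each $J^k$ has height $\geq2$. Assume it, and suppose that $sJ\subseteq\sqrt{gA}$ with $s\notin\sqrt{gA}$. The prime $\fp$ of Lemma~\ref{local} contains $a$ and the generators of $J$. By Lemma~\ref{local}.1 there are $s'\in A_0\setminus\fp$ and $k$ with $s'J^k\subseteq aA$. Then $s'\in\sqrt{aA_0}\subseteq\fp$, which is absurd.
\end{proof}

\subsection*{Poles}

\begin{theorem}\label{cic}
The ring $A'$ is completely integrally closed. More precisely, for $h\in K\setminus A'$ and $d\in A^*$ we can find $k$ such that $dh^k\notin A'$.
\end{theorem}

\begin{proof}
The element $g=1/h$ is not a unit of $C=A[g]$. Proposition~\ref{heights}.1 in $C$ gives $sg^m=dr$ with $r,s\in C$ and $s\notin\sqrt{gC}$. Then $s/g=r\,dh^{m+1}$ is not integral over $C$, so $dh^{m+1}\notin A'$.
\end{proof}

\begin{corollary}\label{transform}
Let $J$ be a list in $A'^*$ and $B=A[J]$. Put $T_n=\{f\in K\mid fJ^n\subseteq B\}$. Then $J$ has depth $\geq2$ in $A'$ if, and only if, $T_n\subseteq A'$ for all $n$. Under LPO, the ring $A'$ has a depth test.
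\end{corollary}

\begin{proof}
Suppose that all $T_n$ lie in $A'$, and let $fJ\subseteq A'$. Choose $d\in A^*$ with $dB[fJ]\subseteq B$. Then $df^k\in T_k\subseteq A'$ for all $k$, so $f\in A'$ by Theorem~\ref{cic}.

Suppose instead that $h\in T_n\setminus A'$. Let $j\geq1$ be least with $hJ^j\subseteq A'$. Some term $f$ of $hJ^{j-1}$ lies outside $A'$, and $fJ\subseteq A'$.

Finally, $T_n=a^{-n}(a^nB:J^n)$ for any term $a$ of $J$. This is a finitely generated $B$-module, so the inclusion $T_n\subseteq A'$ is decidable. LPO then decides between the two cases above.
\end{proof}

The next lemma is classical.

\begin{lemma}\label{kronecker}
Let $P=\sum_ip_iX^i\in A[X]$ vanish at $z\in K$, and put $u_i=\sum_{j\geq i}p_jz^{j-i}$. Then $u_i$ and $zu_i$ lie in $A'$, and $p_i=u_i-zu_{i+1}$.
\end{lemma}

\begin{proof}
We have $u_0=0$ and $P=(X-z)\sum_iu_{i+1}X^i$. By Kronecker's theorem \cite[III-3.3]{LQ}, the product of a coefficient of one factor by a coefficient of the other is integral over $A$.
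\end{proof}

An element that is not integral acquires a pole along a component of codimension one in some finite overring. Here is this statement without prime ideals.

\begin{lemma}\label{pole}
Let $h\in K\setminus A'$ and $a\in A^*$ with $ah\in A'$. There are a finite overring $B_0$ and $v\in B_0^*$ with the following property. For every finite overring $B\supseteq B_0$, the element $1/h$ is a nonunit of $B[1/v]$, and it generates the same radical ideal there as $a$.
\end{lemma}

\begin{proof}
Put $g=1/h$ and $C=A[g]$. Then $g$ is not a unit of $C$, and $a\in\sqrt{gC}$. Proposition~\ref{heights}.1 gives $\sigma,\rho\in A[X]$ and $m$ such that
\[
s=\sigma(g)\notin\sqrt{gC},\qquad sg^m=a\rho(g).
\]
Apply Lemma~\ref{kronecker} to $P=X^m\sigma-a\rho$ and its root $g$, and put $u=u_m\in C$. Modulo $\sqrt{gC}$ we have $u\equiv p_m\equiv\sigma(0)\equiv s$. So $us\notin\sqrt{gC}$.

The ring $B_1=A[u,gu]$ is a finite overring contained in $C$. Choose $N\geq1$ with $u^{N-1}s\in B_1$, and put $v=u^Ns$. Then $B_1[1/v]=C[1/(us)]$. In this ring $g$ is a nonunit and $a$ divides $g^m$. Take $B_0=B_1[ah]$. For $B\supseteq B_0$, the ring $B[1/v]$ is integral over $B_1[1/v]$, so $g$ remains a nonunit. Finally $a=g\cdot ah$.
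\end{proof}

\subsection*{The basic theorem}

\begin{theorem}\label{basic}
Let $A^\sharp$ be the set of $f\in K$ such that $fJ\subseteq A'$ for some ideal $J$ of $A$ of height $\geq2$.
\begin{enumerate}
\item $A^\sharp$ is a ring with divisors, detachable in $K$.
\item We have $A^\sharp=A'$ if, and only if, the following condition holds.
\begin{quote}
\emph{(H)} If $J\subseteq A$ has height $\geq2$, then $JB$ has height $\geq2$ in every finite overring $B$.
\end{quote}
\item Under \emph{(H)}, the integral closure of $A$ in any discrete field containing $K$ is a ring with divisors.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1.} Ideals of height $\geq2$ are closed under products. It follows that $A^\sharp$ is a ring, and that every such ideal has depth $\geq2$ in $A^\sharp$.

Let $z\in K^*$. Take finitely many generators of the kernel of $A[X]\to A[z]$, and let $G$ list the nonzero elements $u_i$ attached to them by Lemma~\ref{kronecker}. The list $(1,z)G$ lies in $A'$ and generates an ideal containing $\rc(z)$. By Proposition~\ref{heights}.2 it has depth $\geq2$ in $A^\sharp$. So $A^\sharp$ is a ring with divisors.

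Let $f\in K^*$, $g=1/f$ and $L=gA[g]\cap A$. The ideal $L$ is generated by the constant terms of generators of the kernel of $A[X]\to A[g]$. If $s=g\rho(g)\in L$, Lemma~\ref{kronecker} for $s-X\rho$ shows that $sf=\rho(g)\in A'$. Conversely, $s\in A$ and $sf\in A'$ imply $s\in\sqrt L$. So $f\in A^\sharp$ exactly when $L$ has height $\geq2$, and this is decidable.

\emph{2.} Assume (H). Suppose that $h\notin A'$ and $hJ\subseteq A'$, with $J$ of height $\geq2$. Take a nonzero $a\in J$, and take $B$ and $v$ as in Lemma~\ref{pole} with $hJ\subseteq B$. In $B[1/v]$, the ideal $J$ lies in the radical of the nonunit $a$. So $v^NJ\subseteq\sqrt{aB}$ for some $N$, while $v^N\notin\sqrt{aB}$. This contradicts (H).

Conversely, assume that $A^\sharp=A'$. If $s\in B$ and $sJ^k\subseteq aB$, then $s/a\in A^\sharp=A'$, so $s\in\sqrt{aB}$. Apply Proposition~\ref{heights}.3 in $B$.

\emph{3.} Apply \cite[Theorem 3.12]{CL} to $A'$.
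\end{proof}

\noindent\textbf{Examples.}
1) Suppose that $A$ has dimension $\leq1$. Let $J$ have height $\geq2$, and let $a\in J$ be nonzero. Modulo $a$, a power of $J$ is generated by an idempotent $e$. Then $1-e\in(aA:J^\infty)$ is nilpotent modulo $a$, so $J=A$. Thus (H) holds, and $A'$ is a Prüfer domain by \cite[Theorem 1.19]{CL}. The dimension bound in Theorem~\ref{A} is therefore the least possible.

\smallskip\noindent
2) Suppose that every ideal $J$ of height $\geq2$ has depth $\geq2$ on some nonzero finitely generated torsion-free module $M$. If $fJ^n\subseteq A$, then $fM\subseteq M$, so $f\in A'$. Corollary~\ref{transform} gives $A^\sharp=A'$. This covers Cohen--Macaulay domains.

\smallskip\noindent
3) This example is stated in classical mathematics. If $A$ is universally catenary, the dimension formula \cite[Theorem 15.6]{Ma} shows that a height one prime of a finite overring contracts to a height one prime. So (H) holds. The computation of $G$ does not depend on this argument, which only certifies the output. It needs neither the normalization of $A$ nor any primary decomposition.

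\section{The Mori--Nagata theorem with a bound}\label{s2}

\subsection*{Counting the components of a principal divisor}

\cadre{Until Lemma \ref{lpoLN}, the domain $A$ is fully Lasker--Noether.}

Finitely presented $A$-algebras are then fully Lasker--Noether \cite[VIII.9]{MRR}. For a finitely generated prime $\fp$, a finitely presented $A_\fp$-module killed by a power of $\fp$ has a computable length $\ell$.

Every finitely presented $A$-module $M$ has a \emph{prime filtration}, that is, a finite filtration whose quotients have the form $A/\fp$ with $\fp$ a finitely generated prime. Indeed, if $M\neq0$ and $\fp$ is minimal over its annihilator, one of the generators of $(0:_M\fp)$ has annihilator $\fp$. We pass to the quotient by that element and repeat. The process stops because $M$ is Noetherian.

For $a\in A^*$, fix a prime filtration of $A/aA$ and let $N(a)$ be its length.

\begin{lemma}\label{count}
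For every finite overring $B$ we have $\sum_\fq\ell(B_\fq/aB_\fq)\leq N(a)$, where $\fq$ runs over the minimal primes of $aB$.
\end{lemma}

\begin{proof}
Fix a prime $\fp$ of $A$, and let $n_\fp$ be the number of quotients $A/\fp$ in the chosen filtration. Let $\fq_1,\dots,\fq_r$ be the minimal primes of $aB$ that contract to $\fp$. Put
\[
E_k=\prod_iB_{\fq_i}/a^kB_{\fq_i},
\]
and let $\mu$ be the length of $E_1$ over $A_\fp$. Then $E_k$ has length $k\mu$. Since $\mu\geq\sum_i\ell(B_{\fq_i}/aB_{\fq_i})$, it suffices to prove that $\mu\leq n_\fp$.

Write $\lambda(M)$ for the length of the $\fp$-power torsion submodule of $M_\fp$. This function is subadditive on short exact sequences. For a prime $\fp'$, the value $\lambda(A/\fp')$ is $1$ if $\fp'=\fp$ and $0$ otherwise. Hence $\lambda(A/a^kA)\leq kn_\fp$.

The primes $\fq_i$ are both minimal and maximal in $B_\fp/a^kB_\fp$, so $E_k$ is a direct factor of that ring. Choose $d\in A^*$ with $dB\subseteq A$. Multiplication by $d$ gives a linear map $E_k\to A_\fp/a^kA_\fp$, whose kernel is killed by $d$. By Proposition~\ref{heights}.1 in the rings $B_{\fq_i}$, there is an $m$ such that $d$ divides $a^m$ in each of them. For $k\geq m$ the kernel therefore lies in $a^{k-m}E_k$, which has length $m\mu$. We obtain $(k-m)\mu\leq kn_\fp$. Taking $k>m\mu$ gives $\mu\leq n_\fp$.
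\end{proof}

\subsection*{Chains of divisorial ideals}

\begin{definition}
A \emph{strict divisorial chain} of length $n$ above $a\in A^*$ consists of lists $F_0\subseteq\dots\subseteq F_n$ in $A'^*$ with $a\in F_0$, and of elements $f_1,\dots,f_n\in K$ such that
\[
f_iF_{i-1}\subseteq A'\qquad\text{and}\qquad f_iF_i\not\subseteq A'.
\]
\end{definition}

The element $f_i$ witnesses that $F_{i-1}$ and $F_i$ generate different divisorial ideals.

\begin{theorem}\label{chain}
Every strict divisorial chain above $a$ has length at most $N(a)$.
\end{theorem}

\begin{proof}
Choose a term $h_i$ of $f_iF_i$ outside $A'$. Since $af_i\in A'$, we have $ah_i\in A'$. Apply Lemma~\ref{pole} to each $h_i$, obtaining a ring and an element $v_i$. Let $B$ be a finite overring containing these rings and all the lists $F_i$ and $f_iF_{i-1}$.

As $a$ is a nonunit of $B[1/v_i]$, some minimal prime $\fq$ of $aB$ does not contain $v_i$. Then $1/h_i$ is a nonunit of $B_\fq$, so $h_i\notin B_\fq$. Since $f_iF_{i-1}\subseteq B$, the ideals $F_{i-1}B_\fq$ and $F_iB_\fq$ are different. Thus the $F_i$ generate a strictly increasing chain of ideals in $\prod_\fq B_\fq/aB_\fq$. Apply Lemma~\ref{count}.
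\end{proof}

\noindent\emph{Remark.} Classically, a domain is Krull exactly when it is completely integrally closed and satisfies the ascending chain condition on integral divisorial ideals. So Theorems~\ref{cic} and~\ref{chain} together give back the Mori--Nagata theorem.

\subsection*{When does the integral closure have divisors?}

\begin{theorem}\label{criterion}
The ring $A^\sharp$ is a Krull ring. For $A'$ the following are equivalent.
\begin{enumerate}
\item $A'$ is a Krull ring.
\item $A'$ is a ring with divisors.
\item $A'$ has a depth test.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $1\Rightarrow2$ is trivial, and $2\Rightarrow3$ is Fact~\ref{witness}.

\smallskip\noindent
$3\Rightarrow2$. Let $F$ be a list in $A'^*$. After scaling, we may assume that it contains some $a\in A^*$. We build lists $J_i=FG_i$ in $A'^*$, starting from $G_0=(1)$.

If $J_i$ has depth $\geq2$, we stop. Otherwise the test gives $f\notin A'$ with $fJ_i\subseteq A'$, and we put $G_{i+1}=G_i\cup fG_i$. By Theorem~\ref{cic} there is a least $k$ with $f^kJ_i\not\subseteq A'$, and $k\geq2$. Then
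\[
f^{k-1}J_i\subseteq A'\qquad\text{and}\qquad f^{k-1}J_{i+1}\not\subseteq A'.
\]
So the $J_i$ form a strict divisorial chain above $a$. By Theorem~\ref{chain}, we stop after at most $N(a)+1$ tests.

\smallskip\noindent
$2\Rightarrow1$, \emph{and the case of $A^\sharp$.} Let $D$ be $A^\sharp$, or $A'$ under hypothesis 2. The group $\Div D$ is discrete. Every divisor $\geq0$ comes from a list in $A'^*$: for $D=A^\sharp$ we multiply a given list by generators of a suitable ideal of height $\geq2$, whose divisor is zero.

Let $\delta\geq0$, and choose $a\in A^*$ with $\dv a\geq\delta$. Suppose that $\delta=\delta_1+\dots+\delta_n$ with all $\delta_i>0$. Write $\delta-\delta_1-\dots-\delta_i=\dv F_i$ with $F_i$ in $A'^*$. By taking unions we may assume that $a\in F_0\subseteq\dots\subseteq F_n$. Fact~\ref{witness} gives $f_i$ with $f_iF_{i-1}\subseteq D$ and $f_iF_i\not\subseteq D$.

If $D=A^\sharp$, choose $J$ of height $\geq2$ with $Jf_iF_{i-1}\subseteq A'$. As $J$ has depth $\geq2$ in $D$, some generator $j$ of $J$ satisfies $jf_iF_i\not\subseteq D$. Replace $f_i$ by $jf_i$.

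In both cases we have a strict divisorial chain above $a$. So $n\leq N(a)$, and $\Div D$ has bounded decomposition.
\end{proof}

This completes the proof of Theorem~\ref{C}.

\subsection*{Adding the limited principle of omniscience}

\begin{lemma}\label{lpoLN}
Under LPO, every countable effectively Noetherian ring is fully Lasker--Noether.
\end{lemma}

\begin{proof}
By LPO and countable choice, every statement built from decidable ones by quantifying over countable sets is decidable. Call a finitely generated ideal $I$ \emph{good} if it contains a finite product, possibly empty, of finitely generated primes containing $I$. This property is decidable.

If $I$ is not good, it is proper and not prime. So we find $x,y\notin I$ with $xy\in I$. Then one of $I+\langle x\rangle$ and $I+\langle y\rangle$ is not good. Iterating contradicts the Noetherian property. Hence every $I$ is good, and its radical is the intersection of the corresponding primes.

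Finite extensions of the residue fields are countable discrete fields. Over these, LPO decides whether a polynomial has a proper factor.
\end{proof}

\begin{theorem}\label{lpo}
Assume LPO. For every effectively Noetherian domain $A$, the ring $A'$ is a ring with divisors. It is a Krull ring if $A$ is fully Lasker--Noether.
\end{theorem}

\begin{proof}
The second assertion follows from Corollary~\ref{transform} and Theorem~\ref{criterion}.

For the first, it suffices to treat a list $F$ in $A^*$. Take $A_0\supseteq F$ as in Lemma~\ref{countable}. By Lemma~\ref{lpoLN} and the second assertion, its integral closure $A_0'$ has divisors. Let $J=FG\subseteq A_0'$ have depth $\geq2$ in $A_0'$, and put $B_0=A_0[J]$ and $B=A[J]$.

Since $A$ is flat over $A_0$, we have $B=A\otimes_{A_0}B_0$, and $B$ is flat over $B_0$. For $a\in J$ it follows that $(a^nB:J^n)=(a^nB_0:J^n)B$. So the modules $T_n$ of Corollary~\ref{transform} for $A$ are generated by those for $A_0$. The latter lie in $A_0'\subseteq A'$. Hence $J$ has depth $\geq2$ in $A'$.
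\end{proof}

\section{A Noetherian domain whose divisors cannot be computed}\label{s3}

\cadre{In this section $\bk=\mathbb Q(\sqrt2)$ and $K=\bk(y,w,x)$. We fix a binary array $(\alpha_{e,n})_{e\geq0,\,n\geq1}$ with at most one $1$ in each row, and put $\eps_e=\sum_n\alpha_{e,n}t^n\in t\,\kt$.}

We construct a ring with one distinguished closed point for each $e$. When $\eps_e=0$, the ring is cut out at that point by a derivation, as in the example of Ferrand and Raynaud \cite{FR}. When $\eps_e=t^n$, it is obtained there by gluing a point of height one to a point of height two, as in Nagata's example \cite[Appendix, Example 2]{Na}. A divided difference describes both cases at once. We can therefore compute in the ring without knowing which case holds.

\subsection*{Two arcs and their divided difference}

Write $\bk((t))=\kt[1/t]$. We can decide whether a Laurent series lies in $\kt$. A Laurent series with a known nonzero coefficient has an order and is invertible.

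Define a $\bk$-algebra homomorphism $\theta_e$ from $\bk[y,w,x]$ to the upper triangular $2\times2$ matrices over $\kt$ by
\[
y\mapsto(e+t)\,\mathrm{Id},\qquad
x\mapsto3^e\exp(\sqrt2\,t)\,\mathrm{Id},\qquad
w\mapsto\begin{pmatrix}2^e\exp(t)&1\\0&2^e\exp(t)+\eps_e\end{pmatrix}.
\]
Name its entries by
\[
\theta_e(s)=\begin{pmatrix}\varphi_e(s)&\Delta_e(s)\\0&\psi_e(s)\end{pmatrix}.
\]
Then $\varphi_e$ and $\psi_e$ are ring homomorphisms. Put $\pi_e=y-e$ and $\xi_e=x-3^e$.

\begin{lemma}\label{arcs}
Let $P\in\bk[y,w,x]$ be nonzero. For each $e$ we can find a nonzero coefficient in $\varphi_e(P)$ and in $\psi_e(P)$. For all $e$ beyond a computable bound, both series are units of $\kt$.
\end{lemma}

\begin{proof}
Write $P=\sum P_{ij}(y)w^ix^j$. Then $\varphi_e(P)=\sum_\lambda p_\lambda(t)\exp(\lambda t)$, where the exponents $\lambda=i+j\sqrt2$ are distinct and the polynomials $p_\lambda$ are nonzero. Fix one exponent $\lambda_0$. With $\partial=d/dt$, the operator
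\[
(\partial-\lambda_0)^{\deg p_{\lambda_0}}\prod_{\lambda\neq\lambda_0}(\partial-\lambda)^{1+\deg p_\lambda}
\]
sends $\varphi_e(P)$ to a nonzero multiple of $\exp(\lambda_0t)$. So one of finitely many coefficients of $\varphi_e(P)$ is nonzero. Let $r$ be the order of this series.

If $\alpha_{e,n}=0$ for all $n\leq r$, then $\psi_e(P)\equiv\varphi_e(P)\bmod t^{r+1}$. Otherwise $\eps_e=t^n$ for a known $n$. In that case $\psi_e(P)$ is the image under $\varphi_e$ of the nonzero polynomial $P(y,w+\pi_e^n,x)$.

Both series have constant term $\sum P_{ij}(e)(2^i3^j)^e$. The numbers $2^i3^j$ are distinct, so one term dominates for large $e$.
\end{proof}

Thus $\theta_e$ extends to $K$, with entries in $\bk((t))$. For each $s\in K$, the matrix $\theta_e(s)$ has entries in $\kt$ for all large $e$. Multiplicativity of $\theta_e$, and the fact that $\theta_e(s)$ commutes with $\theta_e(w)$, give
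\begin{equation}\label{leibniz}
\Delta_e(ss')=\varphi_e(s)\Delta_e(s')+\Delta_e(s)\psi_e(s'),
\qquad
\psi_e(s)=\varphi_e(s)+\eps_e\Delta_e(s).
\end{equation}

\subsection*{The ring}

Define
\begin{gather*}
V=\{h\in\bk(y,w)\mid\varphi_e(h)\in\kt\text{ for all }e\},\qquad S=V[x],\\
A=\{s\in S\mid\Delta_e(s)\in\kt\text{ for all }e\}.
\end{gather*}
We have $\varphi_e(S)\subseteq\kt$. By \eqref{leibniz}, $A$ is the set of $s\in S$ for which every $\theta_e(s)$ has entries in $\kt$. So $A$ is a ring. It contains $\bk[y,w,x]$ and is detachable in $K$.

The series $\varphi_{e'}(\pi_e)$ has order $1$ if $e'=e$ and order $0$ otherwise. By Lemma~\ref{arcs}, every nonzero element of $V$ is therefore an explicit product of a unit and of finitely many $\pi_e$. These elements are pairwise comaximal, and $V/\pi_eV=\bk$. So $V$ is a principal ideal domain with computable factorization. Its residue fields $\bk$ and $\bk(y,w)$ are finitely generated over $\mathbb Q$, hence $V$ is fully Lasker--Noether.

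It follows that $S$ is fully Lasker--Noether \cite[VIII.9]{MRR}. It is also a gcd domain of dimension $2$, and in particular integrally closed. Each pair $(\pi_e,\xi_e)$ is a regular sequence in $S$, so it has depth $\geq2$ in $S$.

For $n\geq1$, let $T_{e,n}\in\bk[y]$ satisfy $T_{e,n}(e+t)\equiv2^e\exp(t)\bmod t^n$, and put
\[
w_{e,n}=(w-T_{e,n})/\pi_e^n\in V.
\]
Then $\Delta_e(w_{e,n})=t^{-n}$. For $e'\neq e$, the matrix $\theta_{e'}(w_{e,n})$ has entries in $\kt$.

\begin{proposition}\label{LN}
The ring $A$ is a fully Lasker--Noether domain of dimension $2$.
\end{proposition}

\begin{proof}
Let $E=\bigoplus_e\bk((t))/\kt$, where $A$ acts on the $e$-th summand through $\psi_e$. By \eqref{leibniz}, the map $(\Delta_e)_e:S\to E$ is $A$-linear with kernel $A$. It is onto, as the elements $w_{e,n}$ show.

Let $f\in A^*$, and let $r_e$ be the order of $\psi_e(f)$. Only finitely many $r_e$ are nonzero. Multiplication by $f$ is onto on $E$, so the snake lemma gives an exact sequence
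\[
0\longrightarrow\fn\longrightarrow A/fA\longrightarrow S/fS\longrightarrow0,
\qquad
\fn\simeq\bigoplus_et^{-r_e}\kt/\kt.
\]

For $s\in A$, the series $\varphi_e(s)$ and $\psi_e(s)$ have the same constant term. Let $\fm_e$ be the ideal of $A$ where this constant term vanishes. If $r_e>0$, then $fS\cap A\subseteq\fm_e$, and $A/\fm_e=S/\langle\pi_e,\xi_e\rangle$ is a finitely presented $S/fS$-module. The ideal $\fn$ has a finite filtration whose quotients are such modules $A/\fm_e$. So $\fn$ is finitely generated. It is also nilpotent, because it lies in the image of each of these $\fm_e$.

As $\fn$ is finitely generated, finitely presented $S/fS$-modules are coherent, Noetherian and strongly discrete over $A/fA$. These three properties together pass to extensions \cite[III.2]{MRR}. Hence $A/fA$ is effectively Noetherian.

A finitely generated ideal $I$ of $A$ is either zero or contains some $f\in A^*$. In the second case $I/fA$ is finitely presented and detachable in $A/fA$, so $I$ is finitely presented and detachable in $A$. In an ascending sequence of finitely generated ideals, either the first two terms are zero or the second contains some $f\in A^*$. In the latter case we find a repetition modulo $f$. Thus $A$ is effectively Noetherian.

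Finally, $\fn$ is finitely generated and nilpotent. So the radical ideals and the finitely generated primes of $A/fA$ correspond to those of $S/fS$, with the same quotient rings. The zero ideal of $A$ is prime, with residue field $K$ finitely generated over $\mathbb Q$. Hence $A$ is fully Lasker--Noether. Each $A/fA$ has the dimension of $S/fS$, which is at most $1$, and is $1$ for $f=\pi_0$. So $A$ has dimension $2$.
\end{proof}

\subsection*{Its integral closure}

\begin{proposition}\label{closure}
We have $A'=\{s\in S\mid\psi_e(s)\in\kt\text{ for all }e\}$.
\end{proposition}

\begin{proof}
The ring $S$ is integrally closed, $\psi_e(A)\subseteq\kt$, and a Laurent series with a pole is not integral over $\kt$. This gives one inclusion.

Conversely, let $s$ belong to the right-hand side. Let $\Sigma$ be the finite set of $e$ for which $\Delta_e(s)$ has a pole, and let $r$ bound the orders of these poles. If $\Sigma$ is empty, then $s\in A$. Otherwise choose $a_e,b_e\in\bk[y]$, for $e\in\Sigma$, such that $\varphi_e(s-a_e)$ and $\psi_e(s-b_e)$ lie in $t^{2r}\kt$.

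By \eqref{leibniz}, the entries of $\theta_e\big((s-a_e)(s-b_e)\big)$ lie in $t^r\kt$. For any polynomial $Q$ over $\bk[y]$, the entries of $\theta_e(Q(s))$ lie in $t^{-r}\kt$ if $e\in\Sigma$, and in $\kt$ otherwise. Therefore
\[
\prod_{e\in\Sigma}(s-a_e)(s-b_e)\in A,
\]
and $s$ is integral over $A$.
\end{proof}

\begin{proposition}\label{row}
Let $J_e=(\pi_e,\xi_e)$.
\begin{enumerate}
\item If $\alpha_{e,n}=1$, then $f=w_{e,n+1}$ satisfies $fJ_e\subseteq A'$ and $f\notin A'$.
\item From any $f\in K\setminus A'$ with $fJ_e\subseteq A'$ we can find an $n$ such that $\alpha_{e,n}=1$.
\end{enumerate}
Hence $J_e$ has depth $\geq2$ in $A'$ if, and only if, row $e$ of $\alpha$ is zero.
\end{proposition}

\begin{proof}
\emph{1.} By \eqref{leibniz}, $\psi_e(f)=\varphi_e(f)+t^{-1}$ has a simple pole. The series $\psi_e(\pi_e)$ and $\psi_e(\xi_e)$ are divisible by $t$, and $\psi_{e'}(f)\in\kt$ for $e'\neq e$. Apply Proposition~\ref{closure}.

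\emph{2.} Since $J_e$ has depth $\geq2$ in $S$, we have $f\in S$. For $e'\neq e$, the series $\psi_{e'}(\pi_e)$ is a unit, so $\psi_{e'}(f)\in\kt$. By Proposition~\ref{closure}, the series $\psi_e(f)=\varphi_e(f)+\eps_e\Delta_e(f)$ must have a pole. Choose $r$ with $\Delta_e(f)\in t^{-r}\kt$. Then $\eps_e\notin t^r\kt$, so $\alpha_{e,n}=1$ for some $n<r$.
\end{proof}

\subsection*{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
Theorem~\ref{lpo} gives $1\Rightarrow2$ and $1\Rightarrow3$. Each of 2 and 3 implies 4.

Assume 4, and take a binary sequence. Keep only its first $1$, use the result as row $0$ of $\alpha$, and let the other rows be zero. By Proposition~\ref{LN} and Fact~\ref{witness}, the ring $A'$ has a depth test. Apply it to $J_0$. By Proposition~\ref{row}, we learn either that the sequence vanishes or where it has a $1$. This is LPO.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
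Put $\alpha_{e,n}=1$ if the $e$-th machine halts at step $n$ exactly. The array is computable, and the constructions of this section are algorithms relative to it. So Proposition~\ref{LN} gives algorithms for ideal membership and syzygies in $A$, and for primary decomposition by \cite[VIII.8]{MRR}. Proposition~\ref{closure} shows that $A'$ is decidable.

Classically $A'$ is a Krull ring, and $\dv(\pi_e)\wedge\dv(\xi_e)=0$ means that $J_e$ has depth $\geq2$. Apply Proposition~\ref{row}.
\end{proof}

\noindent\emph{Remarks.}
1) For this ring no algorithm computes the opposite of a divisor as a finite list, by the proof of Fact~\ref{witness}. A change of presentation cannot help, since in any computable copy of $A'$ the pairs $J_e$ are computable from the images of $x$ and $y$.

\smallskip\noindent
2) Omitting $x$ from the construction gives a fully Lasker--Noether domain $A_1$ of dimension $1$. By Theorems~\ref{basic} and~\ref{criterion}, $A_1'$ is constructively a Krull ring and a Prüfer domain. If row $e$ is zero, then $A_1'/\pi_eA_1'=\bk$, so $\dv\pi_e$ is irreducible. If $\alpha_{e,n}=1$, let $c$ be the constant term of $\varphi_e(w_{e,n})$. Then $\psi_e(w_{e,n})$ has constant term $c+1$, so the ideal $\langle\pi_e,w_{e,n}-c\rangle$ lies strictly between $\pi_eA_1'$ and $A_1'$. Thus $\dv\pi_e$ is reducible. So already in dimension one, bounded decomposition cannot be improved to complete decomposition.

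\section*{Conclusion}

The undecidability of irreducibility has been known since Fröhlich and Shepherdson \cite{FS}; see \cite{DM} for its complexity in computable factorial rings. The theory of \cite{CL} was designed to avoid that obstacle by working with finite lists and partial decompositions. Theorems~\ref{A} and~\ref{B} concern the operation that this theory keeps, namely taking the opposite of a divisor. For integral closures of Noetherian domains it is computable under condition (H), and in general it requires exactly LPO.

Several ingredients come from earlier work. Rings cut out by a derivation are due to Ferrand and Raynaud \cite{FR}, and were developed by Goodearl and Lenagan \cite{GL} and by Olberding \cite{Ol}. The proof of Proposition~\ref{LN} adapts their method. The gluing of points of different heights is Nagata's. What Section~\ref{s3} adds is the effective passage from one construction to the other.

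The length comparison in Lemma~\ref{count} belongs to the tradition of the Krull--Akizuki theorem and of Matijevic's generalization \cite{Mj}, on which Nishimura \cite{Ni} and Querré \cite{Qu} based proofs of the Mori--Nagata theorem. We claim no novelty for the classical content of Sections~\ref{s1} and~\ref{s2}. A constructive principal ideal theorem for Lasker--Noether rings is in \cite[VIII.10]{MRR}, and Ducos has given another constructive version. In Lemma~\ref{local}, the construction of a prime by enumeration and the argument with saturated powers go back to Krull; see \cite{BS} for a constructive study of the former. The termination argument in that lemma is in the spirit of Perdry's lazy bases \cite{Pe}.

\end{document}
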